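\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\En}{\mathcal E}
\newcommand{\Pa}{P_\alpha}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\title[The sharp range of the fractional Michael--Simon inequality]
{The sharp range of the fractional\\ Michael--Simon inequality for every exponent $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

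\begin{document}
\begin{abstract}
Let $0<s<1$ and $1\le p<\frac{n-1}{s}$. We prove that the fractional
Michael--Simon inequality in $W^{s,p}$ holds on all smooth boundaries in
$\R^n$ if and only if $s\ge\frac{n-1}{n}$. The threshold does not depend on $p$,
and below it there are counterexamples with nonnegative fractional mean
curvature. We also let the curvature have an order $\alpha\ne s$. For
$sp\ne\alpha$ the inequality then holds exactly when $\alpha\ge\frac{n-1}{n}$ and
$sp>\alpha$. For $sp=\alpha$ it fails as soon as $p>\frac32$.
\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Allard~\cite{All72} and of Michael and Simon~\cite{MS73}, smooth
compactly supported functions on an $m$-dimensional submanifold $M$ of
Euclidean space, with mean curvature $H$, satisfy
\[
 \|u\|_{L^{mp/(m-p)}(M)}\le C\big(\|\nabla_Mu\|_{L^p(M)}+\|Hu\|_{L^p(M)}\big),
 \qquad 1\le p<m,
\]
and the constant does not depend on $M$.

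\smallskip
This paper is about the fractional version of this theorem. Throughout,
$n\ge2$, $m=n-1$ and $0<\alpha<1$. Let $E\subset\R^n$ be a smooth open set,
$\Sigma=\partial E$, $\nu$ the outer normal, $\mu$ the restriction of
$\mathcal H^m$ to $\Sigma$, and $P(E)=\mu(\Sigma)$. The fractional perimeter and the
fractional mean curvature of $E$ are (see \cite{CRS10})
\[
 \Pa(E)=\int_E\int_{\R^n\setminus E}\frac{\dd y\dd x}{|x-y|^{n+\alpha}},
 \qquad
 H_\alpha^E(x)=p.v.\int_{\R^n}
 \frac{\chi_{\R^n\setminus E}(y)-\chi_E(y)}{|x-y|^{n+\alpha}}\dd y .
\]
Given $0<s<1$ and $p\ge1$ with $sp<m$, put $p_s^*=\frac{mp}{m-sp}$ and
\[
 [u]^p_{W^{s,p}(\Sigma)}=\int_\Sigma\int_\Sigma
 \frac{|u(x)-u(y)|^p}{|x-y|^{m+sp}}\dd\mu(y)\dd\mu(x).
\]
The question is whether there is a constant $C=C(n,\alpha,s,p)$ such that
\begin{equation}\label{MS}\tag{$\mathrm{MS}^{s,\alpha}_p$}
 \|u\|^p_{L^{p_s^*}(\Sigma)}\le C\Big([u]^p_{W^{s,p}(\Sigma)}
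 +\int_\Sigma|H_\alpha^E|^{sp/\alpha}|u|^p\dd\mu\Big)
\end{equation}
for all $E$ and all $u\in C_c^\infty(\Sigma)$. The principal case is $\alpha=s$,
where the weight is $|H_s^E|^p$.

Cabr\'e and Cozzi~\cite{CC19} proved a fractional Sobolev inequality on
nonlocal minimal surfaces, and Thompson~\cite{Tho26} on boundaries with zero
fractional mean curvature. Inequality \eqref{MS} was established for convex $E$,
and all values of the parameters, by Cabr\'e, Cozzi and
Csat\'o~\cite[Theorem~1.3]{CCC23}, who asked whether convexity is needed;
see \cite{CR26} for weighted versions. They also remark that no way of deducing
the case $p>1$ from the case $p=1$ is known to them. Julin and
Palatucci~\cite[Theorem~2.1]{JP26} recently showed that for $\alpha=s$ the
inequality is false when $s<\frac{n-1}{np}$, even among sets with
$H^E_s\ge0$. Their theorem leaves open all larger values of $s$.

\smallskip
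We answer the question completely for $\alpha=s$. For every $1\le p<\frac{n-1}{s}$,
\[
 (\mathrm{MS}^{s,s}_p)\ \text{ holds for all smooth sets}
 \quad\Longleftrightarrow\quad s\ge\frac{n-1}{n}.
\]
This is a special case of Theorems~\ref{thm_main} and~\ref{thm_counter}, according to which
\begin{itemize}
\item \eqref{MS} holds if $\alpha\ge\frac{n-1}{n}$ and either $sp>\alpha$ or $(s,p)=(\alpha,1)$;
\item \eqref{MS} fails if $\alpha<\frac{n-1}{n}$, if $sp<\alpha$, or if $sp=\alpha$ and $p>\frac32$.
\end{itemize}
We do not settle the remaining case $sp=\alpha\ge\frac{n-1}n$, $1<p\le\frac32$,
which cannot occur when $\alpha=s$. The exponent $\frac32$ also appears in
the theory of signed Riesz capacities \cite{MPV05}.

\smallskip
The inequality rests on an area estimate for subsets of $\Sigma$ on which the
first variation of $\Pa$ is controlled by a measure. We start from the
monotonicity formula of \cite{CRS10,MSW19}. Where the fractional energy
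density is large, we test the first variation with a Brenier map mollified at a
variable scale. The use of such maps is borrowed from Serre's work on positive
tensors~\cite{Ser18}, and it is the source of the threshold $\frac{n-1}{n}$.
Where the density is bounded, we need a version of the perimeter bound that
Wang, Wei and Wu~\cite{WWW25} obtained for stationary sets by the method of Naber
and Valtorta~\cite{NV17}. As in those papers, the defect in the monotonicity
formula measures flatness, but we replace the Reifenberg theorem by an
entropy computation. The passage to functions uses a low density/high
density dichotomy as in \cite{CCC23} and dyadic truncation as in
\cite[Section~6]{DPV12}. For $\alpha<\frac{n-1}n$ we follow the idea of
\cite{JP26}, inspired in turn by \cite{CN20}, of selecting concentric annuli by
maximization, and add a penalty which spreads the curvature over many
spheres. The other counterexamples are oscillating perturbations of a ball.

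\section{The area estimate}

In this section constants depend only on $n$ and $\alpha$, and on the
parameters shown as subscripts. The set $E$ is bounded, open and smooth,
$H=H^E_\alpha$, balls are open, and
\[
 \F(X)=\int_\Sigma H\,X\cdot\nu\dd\mu .
\]
For smooth $X$ this is the derivative of $\Pa(E)$ along the flow of $X$
\cite[Theorem~6.1]{FFMMM15}. Let $G\subset\Sigma$ be compact and nonempty, and
$d=\dist(\cdot,G)$. We say that a finite Borel measure $\sigma$
\emph{controls $G$ up to scale $R$} if
\begin{equation}\label{control}
 |\F(X)|\le\sigma(B_{2r}(x))
\end{equation}
whenever $x\in G$, $r\le R$, and $X$ is a Lipschitz field vanishing outside
$B_r(x)$ with $|X|\le1$ and $d\,|DX|\le1$. Under dilations, $\sigma$ scales as a
length to the power $m-\alpha$.

\begin{theorem}\label{thm_area}
Let $\frac{n-1}{n}\le\alpha<1$. There are $\delta,C>0$ with the following property.
If $\sigma$ controls $G$ up to scale $R$ and $\mu(B_R(x))\le\delta R^m$ for all
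$x\in G$, then
\[
 \mu(G)\le CR^\alpha\sigma(\{d<R\}).
\]
\end{theorem}

The proof takes four lemmas, in which we assume that $\sigma$ controls $G$ up
to scale $R$ but make no assumption on $\mu(B_R(x))$.

Write $Z=(z,y)\in\R^n\times(0,\infty)$, identify $x\in\R^n$ with $(x,0)$, and let
$B^+_r(x)$ be the upper half ball. Put $a=1-\alpha$. Let
$U(\cdot,y)=\mathcal P_y*\chi_E$, where
$\mathcal P_y(z)=cy^\alpha(|z|^2+y^2)^{-(n+\alpha)/2}$ has integral one, and let
$\dd e=y^a|\nabla U|^2\dd Z$. Clearly $|\nabla U|\le C/y$. By \cite{CS07}, $U$ minimizes
$\int y^a|\nabla U|^2$ among functions with trace $\chi_E$, and the minimum is
$c_0\Pa(E)$. Consequently, if $Y$ is a compactly supported Lipschitz field on
the closed half space with $Y(z,0)=(X(z),0)$, then
\begin{equation}\label{firstvar}
 c_0\F(X)=\int y^a\Q(Y)\dd Z,\qquad
 \Q(Y)=|\nabla U|^2\Big(\dv Y+\frac{aY_{n+1}}y\Big)-2DY\,\nabla U\cdot\nabla U .
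\end{equation}
Indeed, for smooth $Y$, the energy of $U$ transported by the flow of $Y$ is at
least $c_0$ times the fractional perimeter of the transported set, with equality
at time zero. So the two derivatives agree. Lipschitz fields follow by
reflection and mollification. If locally $Y=(X(z),yh(z))$, and $S$ is any
nonnegative symmetric matrix, expanding $\Q$ gives
\begin{equation}\label{elliptic}
 \Q(Y)\ge\big(a\tr S-C|DX-S|-C|h-\tr S|-y|\nabla h|\big)|\nabla U|^2 .
\end{equation}
With $V_x(Z)=(Z-x)\cdot\nabla U(Z)$, we use the scale invariant quantities
\begin{align*}
 \Theta(x,r)&=r^{\alpha-n}e(B_r^+(x)),&
 \Phi(x,r)&=r^{\alpha-n}\int\Big(1-\frac{|Z-x|^2}{r^2}\Big)_+\dd e,\\
 \Theta'(x,r)&=r^{\alpha-n}\int_{B_r^+(x)}y^a|\nabla_zU|^2\dd Z,&
 W(x,r)&=r^{\alpha-n-2}\int_{B_r^+(x)}y^aV_x^2\dd Z,\\
 f(x,r)&=r^{\alpha-m}\sigma(B_{2r}(x)),&
 \Xi(x,r)&=1+\Theta(x,4r)+f(x,4r).
\end{align*}
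Note that $c\,\Theta(x,r/2)\le\Phi(x,r)\le\Theta(x,r)$. Let $\Phi_0>0$ be the value
of $\Phi$ at a boundary point of a half space. Blowing up and using Fatou's
lemma, $\liminf_{r\to0}\Phi(x,r)\ge\Phi_0$ for all $x\in\Sigma$.

\begin{lemma}\label{lem_basic}
Let $x\in G$.
\begin{enumerate}
\item[(i)] For $0<t<r\le R$,
\begin{equation}\label{mono}
 \Phi(x,t)+4\int_t^rW(x,\varrho)\frac{\dd\varrho}\varrho
 \le\Phi(x,r)+C\int_t^rf(x,\varrho)\frac{\dd\varrho}\varrho .
\end{equation}
\item[(ii)] There are constants $L,L'\ge10$ and $c_1,\delta>0$ such that
$\Theta'(x,r)\le c_1$ implies $\Theta(x,r/L')\le\Phi_0/4$, and
$\mu(B_r(x))\le\delta r^m$ implies $\Theta(x,r/L)\le\Phi_0/4$.
\item[(iii)] If $K\ge1$, $5t\le R$ and $|\xi-x|\le t$, then
$\Theta(x,t)\le C_K\big(1+\Theta(\xi,t/K)+f(x,5t)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $Y=(1-|Z-x|^2/r^2)_+(Z-x)$, formula \eqref{firstvar} reads
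$r\partial_r\Phi=4W-c_0r^{\alpha-n}\F(X)$. Since $d\le r$ in $B_r(x)$, we have
$|\F(X)|\le Cr\sigma(B_{2r}(x))$. Now integrate in $r$.

(ii) Let $x=0$ and $k\ge2$. Take $Y=(0,\zeta(z)g(y))$, where $\zeta$ is a cutoff
between $B_1$ and $B_2$, and $g(y)$ equals $y$ on $[0,1]$, $y^a$ on $[1,k]$, and
$k^a(2-y/k)_+$ for $y\ge k$. Then $X=0$ and
\[
 \Q(Y)=\zeta\Big(\frac{ag}y+g'\Big)|\nabla_zU|^2+\zeta\Big(\frac{ag}y-g'\Big)U_y^2
 -2gU_y\nabla\zeta\cdot\nabla_zU .
\]
The factor $ag/y-g'$ is $-\alpha$ on $(0,1)$, zero on $(1,k)$, and $O(k^{a-1})$ on
$(k,2k)$. From $|U_y|\le C/y$ and the Cauchy--Schwarz inequality we get
\[
 \Theta(0,1)\le Ck^{-2\alpha}+C_k\big(\Theta'(0,3k)+\Theta'(0,3k)^{1/2}\big).
\]
For $k$ large this gives the first implication, by scaling. Next, with
$\zeta_k=\zeta(\cdot/k)$, splitting $\chi_E=\zeta_k\chi_E+(1-\zeta_k)\chi_E$ gives
$\nabla_zU=-\mathcal P_y*(\zeta_k\nu\mu)+O(1/k)$ in $B_1\times(0,1)$. As
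$|\nabla_zU|^2\le C|\nabla_zU|/y$, it follows that
$\Theta'(0,1)\le C(\mu(B_{2k})+1/k)$. So the second implication follows from the first.

(iii) We use a barrier of the type in \cite{FS84}. Assume $\xi=0$ and $t=\frac14$,
and put $r=t/K$. Let $\psi=(1-|z|^2)_+^k$ and
$Y=\zeta(y)(\nabla\psi,y\Delta\psi)$, where now $\zeta=1$ on $[0,r/2]$ and $\zeta=0$ on
$[r,\infty)$. For $y<r/2$, \eqref{elliptic} with
$S=4k(k-1)(1-|z|^2)_+^{k-2}z\otimes z$ yields
\[
 \Q(Y)\ge k(1-|z|^2)_+^{k-2}\big(4a(k-1)|z|^2-C\big)|\nabla U|^2-C_k/y .
\]
Fix $k\ge4$, depending on $K$, so that $4a(k-1)|z|^2-C\ge1$ for $|z|\ge r/2$.
The region $y\ge r/2$ contributes at most $C_K$ both to \eqref{firstvar} and to
$\Theta(x,t)$, and $|\F(\nabla\psi)|\le C_Kf(x,5t)$. Hence
$e(B_{1/2}\times(0,r/2))\le C_K(1+e(B_r^+)+f(x,5t))$, and (iii) follows.
\end{proof}

The next lemma deals with points of bounded density.

\begin{lemma}\label{lem_entropy}
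Let $r\le R$, and let $S\subset G$ be a Borel set of diameter at most $r$. Suppose
that $\Phi(x,r)\le\Lambda$ and $\sigma(B_t(x))\le\Lambda t^mr^{-\alpha}$ for all $x\in S$
and $t\le2r$. Then $\mu(S)\le C_\Lambda r^m$.
\end{lemma}
\begin{proof}
After scaling and subdividing, we may assume $r=1$, $S\subset B_{1/4}$ and
$\mu(S)>0$. Let $x\in S$. By \eqref{mono},
$\int_0^1W(x,t)\dd t/t\le C_\Lambda$, and $\Phi(x,t)\ge\Phi_0/2$ for $t\le t_0$,
where $t_0\le\frac14$ depends only on $n,\alpha,\Lambda$. By Fubini's theorem and
Lemma~\ref{lem_basic}(ii),
\begin{equation}\label{ent1}
 \int_{B_{1/2}^+}\frac{y^aV_x^2}{|Z-x|^{n+2-\alpha}}\dd Z\le C_\Lambda,
 \qquad \Theta'(x,t)\ge c_1\quad\text{for }t\le t_0 .
\end{equation}
Let $\mathbf x$ be a random point of $S$, uniform with respect to $\mu$, and let
$\mathbf g$ be an independent standard Gaussian vector in $\R^n$. For $t\le t_0$
let $\pi_t$ be the density of $\mathbf z=\mathbf x+t\mathbf g$, and set
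$h(t)=-\int\pi_t\log\pi_t$ and
$\mathbf v=\mathbf g-\EE[\mathbf g\,|\,\mathbf z]$. Since
$\partial_t\pi_t=t\Delta\pi_t$ and
$\EE[\mathbf g\,|\,\mathbf z]=-t\nabla\log\pi_t(\mathbf z)$, we have de Bruijn's identity
\begin{equation}\label{bruijn}
 th'(t)=\EE\big|\EE[\mathbf g\,|\,\mathbf z]\big|^2=n-\EE|\mathbf v|^2 .
\end{equation}

\step{Step 1: An approximate normal.}
With $\eps=(12n)^{-1/2}$ and
$\omega(\xi,Z)=\exp\big(-\eps\sqrt{1+|Z-\xi|^2/t^2}\big)$, define for $\xi\in\R^n$
\[
 T(\xi)=\int_{B_{1/2}^+}\omega(\xi,Z)\,y^a\,\nabla_zU\otimes\nabla_zU\dd Z,
 \qquad A=\frac{T}{\tr T}.
\]
From $t|\nabla_\xi\omega|\le\eps\omega$ we get $\pm t\partial_kA\le2\eps A$ as quadratic forms.
Diagonalize $A$ at a given point, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n\ge0$
of sum one. Then $t|\partial_kA_{ij}|\le2\eps\sqrt{\lambda_i\lambda_j}$. Since
$\tr\partial_kA=0$, also $t|\partial_kA_{11}|\le2\eps(1-\lambda_1)$. In
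Hilbert--Schmidt norms, therefore,
\[
 t^2|\nabla A|^2\le4n\eps^2\big((1-\lambda_1)^2+1-\lambda_1^2\big)\le1-\lambda_1\le1-|A|^2 .
\]
For a smooth field $q$ on $\R^n$ with $q$ and $Dq$ bounded, Gaussian integration by parts gives
$\EE(q(\mathbf g)\cdot\mathbf g-\dv q(\mathbf g))^2=\EE|q|^2+\EE\tr((Dq)^2)$. We apply
this, for fixed $\mathbf x$, to the rows of $I-A(\mathbf x+t\,\cdot)$. Subtracting the
conditional mean given $\mathbf z$ decreases the $L^2$ norm, so with $A=A(\mathbf z)$,
\[
 \EE|(I-A)\mathbf v|^2\le\EE|(I-A)\mathbf g+t\dv A|^2
 \le\EE\big(n-2+|A|^2+t^2|\nabla A|^2\big)\le n-1 .
\]
As $|\mathbf v|^2\le|(I-A)\mathbf v|^2+2A\mathbf v\cdot\mathbf v$, \eqref{bruijn} implies
\begin{equation}\label{ent2}
 th'(t)\ge1-2\,\EE(A\mathbf v\cdot\mathbf v).
\end{equation}

\step{Step 2: Summation over the scales.}
For fixed $Z$ we have $V_{\mathbf x}=V_{\mathbf z}+t\nabla_zU\cdot\mathbf g$. Thus the
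conditional variance of $V_{\mathbf x}$ is
$t^2\,\EE[(\nabla_zU\cdot\mathbf v)^2\,|\,\mathbf z]$, and it is at most
$\EE[V_{\mathbf x}^2\,|\,\mathbf z]$. The ratio
$\omega(\mathbf z,Z)/\omega(\mathbf x,Z)$ lies between $\exp(-|\mathbf g|)$ and
$\exp|\mathbf g|$, and $\tr T(\mathbf x)\ge ct^{n-\alpha}$ by \eqref{ent1}. Using
independence, we find
\[
 \EE(A\mathbf v\cdot\mathbf v)
 \le\EE\int_{B^+_{1/2}}\frac{\omega(\mathbf z,Z)}{t^2\tr T(\mathbf z)}\,y^aV_{\mathbf x}^2\dd Z
 \le Ct^{\alpha-n-2}\,\EE\int_{B_{1/2}^+}\exp\Big(-\frac{\eps|Z-\mathbf x|}t\Big)y^aV_{\mathbf x}^2\dd Z .
\]
By \eqref{ent1}, the integral of the right side against $\dd t/t$ is at most
$C_\Lambda$. Also $h(t_0)\le C$, because $\pi_{t_0}$ has bounded variance. So
\eqref{ent2} gives $h(t)\le\log t+C_\Lambda$ for all $t\le t_0$. Finally, $\Sigma$ is
smooth, so $\pi_t\le C/(t\mu(S))$ with a dimensional constant once $t$ is small
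enough. For such $t$ we have $h(t)\ge\log(t\mu(S)/C)$, and the lemma follows.
\end{proof}

We turn to regions of large density. Fix a smooth cutoff $\zeta$ between $B_2$ and $B_3$.

\begin{lemma}\label{lem_convex}
There are $\eps_0\in(0,\frac1{10})$ and $C_0$ with the following property. Let $0\in G$ and $R\ge4$.
Let $\tau:\R^n\to(0,\infty)$ be $\eps_0$-Lipschitz, with $\tau(0)\le\eps_0$ and
$\tau\ge\eps_0d/60$. If $\phi:\R^n\to\R$ is convex and $1$-Lipschitz, the measure
$\lambda=\zeta\Delta\phi$ satisfies
\[
 \int\tau(\xi)^{-\alpha}\,\Theta\big(\xi,\tau(\xi)/4\big)\dd\lambda(\xi)
 \le C_0\int\tau^{-\alpha}\dd\lambda+C_0\,\Xi(0,1).
\]
\end{lemma}
\begin{proof}
We have $|D^2\phi|\le\Delta\phi$ and, by the divergence theorem,
\begin{equation}\label{growth}
 \Delta\phi(B_t(z))\le Ct^m\qquad\text{for all }z,t .
\end{equation}
Let $\vartheta$ be a mollifier supported in $B_1$ with $\vartheta\ge c$ in $B_{1/2}$. Put
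$\Psi(z,t)=\nabla\phi*\vartheta_t(z)$ and $h(z,t)=\Delta\phi*\vartheta_t(z)$. Then
$D_z\Psi$ is symmetric and nonnegative with trace $h$, $|\partial_t\Psi|\le h$, and
$|\Psi|+th\le C$. Since $\zeta$ oscillates by at most $Ct$ in $B_t(z)$, \eqref{growth} gives
\[
 \zeta h\ge ct^{-n}\lambda(B_{t/2}(z))-C,\qquad
 \zeta\,\big(h+t|\nabla_{z,t}h|\big)\le Ct^{-n}\lambda(B_t(z))+C .
\]
Let $\zeta_1$ be a cutoff between $[0,1]$ and $[0,2]$, and set
\[
 Y(z,y)=\zeta(z)\zeta_1(y)\big(\Psi(z,t),\,yh(z,t)\big),\qquad t=\max\{\tau(z),y\}.
\]
This field is supported in $B_4^+\cup B_4$. Its trace satisfies $|X|+d|DX|\le C_{\eps_0}$, so
$|\F(X)|\le C_{\eps_0}\Xi(0,1)$. Where $y<\tau=\tau(z)$, we use \eqref{elliptic} with
$S=D_z\Psi$. The error $|\partial_t\Psi\otimes\nabla\tau|\le\eps_0h$ is absorbed by $ah$
if $\eps_0$ is small. Where $y>\tau$, we bound each term in absolute value. With
$|\nabla U|\le C/y$ we obtain, in $B_4^+$,
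\[
 \Q(Y)+C|\nabla U|^2\ge
 \begin{cases}
 c\tau^{-n}\lambda(B_{\tau/2}(z))|\nabla U|^2-C\tau^{-n-1}y^{-1}\lambda(B_\tau(z)),& y<\tau,\\
 -Cy^{-n-2}\lambda(B_y(z)),& y>\tau .
 \end{cases}
\]
Multiply by $y^a$, integrate over $B_4^+$, and apply Fubini's theorem. If
$|\xi-z|<\tau(z)$, then $\tau(\xi)$ and $\tau(z)$ are comparable. If $|\xi-z|<y$ and
$y>\tau(z)$, then $y>\tau(\xi)/2$. So each of the two negative terms contributes at
most $C\int\tau^{-\alpha}\dd\lambda$ in absolute value. If $Z\in B^+_{\tau(\xi)/4}(\xi)$, then
$y<\tau(z)$ and $|\xi-z|<\tau(z)/2$. So the positive term contributes at least
$c\int\tau^{-\alpha}\Theta(\xi,\tau/4)\dd\lambda$. We conclude by \eqref{firstvar}.
\end{proof}

Let $M$ be the least number such that
\[
 \mu(G\cap B_r(x))\le Mr^m\,\Xi(x,r)^2\qquad\text{for all }x\in G,\ r\le R/4 .
\]
It is finite since $\Sigma$ is smooth and compact. We will twice use the following
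observation. Let $x\in G$, $r\le R$, $\Phi(x,r)\le\Lambda$ and $\kappa>0$. If
\begin{equation}\label{stop}
 \sigma(B_t(x))\ge\kappa\,t^mr^{-\alpha}
\end{equation}
for some $t\in(0,2r]$, then by left continuity there is a largest such $t$. If it
satisfies $t\le r/40$, then $f(x,\varrho)\le C\kappa(\varrho/r)^\alpha$ for
$t\le\varrho\le r$. So \eqref{mono} bounds $\Phi(x,40t)$, hence $\Xi(x,5t)$, and
\begin{equation}\label{stop2}
 \mu(G\cap B_{5t}(x))\le C_{\Lambda,\kappa}\,M\,r^\alpha\sigma(B_t(x)).
\end{equation}

\begin{lemma}\label{lem_M}
If $\alpha\ge\frac{n-1}{n}$, then $M\le C$.
\end{lemma}
\begin{proof}
By scaling it suffices to assume $0\in G$, $R\ge4$, and to prove
\begin{equation}\label{absorb}
 \mu(G\cap B_1)\le\big(C_\eta+CM\eta^{\alpha/2}\big)\,\Xi^2,\qquad\Xi=\Xi(0,1),
\end{equation}
for all $\eta\in(0,\frac1{100})$. Indeed, this gives $M\le C_\eta+CM\eta^{\alpha/2}$, and we may
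take $\eta$ small.

Let $K=62\cdot240/\eps_0$ and $C_1=C_K(1+2C_0)$, with $C_K$ from
Lemma~\ref{lem_basic}(iii). Choose $t_E\in(0,\eta)$, depending on $E$, such that
$\mu(B_t(x))\le Ct^m$ for $t\le t_E$. Call $t\in(0,\eta]$ \emph{admissible} at $x\in G$ if
$t\le t_E$, or if
\begin{equation}\label{calm}
 \Theta(x,t)\le C_1(1+f(x,5t))\quad\text{and}\quad f(x,5t)\le t^{-\alpha/2}.
\end{equation}
By left continuity there is a largest admissible radius $t_x$. Define
\[
 \ell(\xi)=\sup_{x\in G}\big(t_x-60|\xi-x|\big),\qquad \ell^*=\max\{\ell,d\},
 \qquad\tau=\eps_0\ell^*/60 .
\]
The function $\tau$ satisfies the hypotheses of Lemma~\ref{lem_convex}.

\step{Step 1: An integral bound.}
Let $\xi\in B_3$, let $x\in G$ be nearest to $\xi$, and put $t=62\ell^*(\xi)$, so that
$t/K=\tau(\xi)/4$. Then $t_x\le\ell(\xi)+60d(\xi)<t$. Hence $t>\eta$, or one of the two
inequalities in \eqref{calm} fails. If $t\le\eta$ and the first one fails,
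Lemma~\ref{lem_basic}(iii) gives $\Theta(\xi,\tau(\xi)/4)\ge2C_0$. If the second one fails,
then $t^{-\alpha}\le Ct^{\alpha/2-m}\sigma(B_{11t}(\xi))$. In all cases
\[
 \tau(\xi)^{-\alpha}\le C_\eta+\frac{\Theta(\xi,\tau(\xi)/4)}{2C_0\,\tau(\xi)^{\alpha}}
 +C\int_{B_4}\frac{\dd\sigma(z)}{|\xi-z|^{m-\alpha/2}} .
\]
Integrating against $\lambda$, and using Lemma~\ref{lem_convex} and \eqref{growth}, we get
\begin{equation}\label{dual}
 \int\tau^{-\alpha}\zeta\dd\Delta\phi\le C_\eta\Xi
 \qquad\text{for every convex $1$-Lipschitz }\phi .
\end{equation}
Let $g=\tau^{-\alpha n/m}\chi_{B_2}$. By \cite{Bre91,McC97} there is a convex
$1$-Lipschitz $\phi$ whose gradient transports $g/\!\int\! g$ to the uniform
probability on $B_1$, and whose pointwise Hessian has determinant
$|B_1|g/\!\int\! g$ almost everywhere in $B_2$. By the arithmetic-geometric mean
inequality, $\Delta\phi\ge c(g/\!\int\! g)^{1/n}$ as measures. Thus \eqref{dual} gives
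$(\int g)^{m/n}\le C_\eta\Xi$. Since $\alpha n/m\ge1$, $n/m\le2$, and $\tau\le1$ in $B_2$,
\begin{equation}\label{packing}
 \int_{B_2}\tau^{-1}\dd\xi\le C_\eta\Xi^2 .
\end{equation}
This is the only use of the assumption on $\alpha$.

\step{Step 2: A covering.}
Call $x\in G$ \emph{dominant} if $\ell(x)\le2t_x$. If $x$ is not dominant, there is
$x'\in G$ with $t_{x'}>2t_x$ and $|x-x'|<t_{x'}/60$. After finitely many repetitions
we reach a dominant $x^*$ with $|x-x^*|<t_{x^*}/30$. By Vitali's lemma there are
dominant points $x_i$, with $t_i=t_{x_i}$, such that the balls $B_{t_i/20}(x_i)$ are
disjoint and meet $B_1$, and the sets $G_i=G\cap B_{t_i/4}(x_i)$ cover $G\cap B_1$. In
$B_{t_i/20}(x_i)$ we have $\ell^*\le5t_i$, so \eqref{packing} yields
$\sum_it_i^m\le C_\eta\Xi^2$. We claim that
\begin{equation}\label{Gi}
 \mu(G_i)\le Ct_i^m+CMt_i^{\alpha/2}\sigma(B_{10t_i}(x_i)).
\end{equation}
The balls $B_{10t_i}(x_i)$ lie in $B_2$, and those with $t_i$ in a given dyadic interval
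have bounded overlap. So \eqref{absorb} follows by summing \eqref{Gi}.

If $t_i\le t_E$, the claim is clear. Otherwise \eqref{calm} holds at $(x_i,t_i)$. Let
$f_i=f(x_i,5t_i)$. If $f_i>1$, then
$\Xi(x_i,t_i/4)^2\le Cf_i^2\le Ct_i^{-\alpha/2}f_i$, and \eqref{Gi} follows from the
definition of $M$. If $f_i\le1$, put $r=t_i/2$. Every $x\in G_i$ satisfies
$\Phi(x,r)\le C$ and $\sigma(B_{2r}(x))\le Cr^{m-\alpha}$. Hence, for a large constant
$\kappa$, \eqref{stop} is false for $r/40<t\le2r$. By \eqref{stop2} and Vitali's lemma,
the points of $G_i$ at which \eqref{stop} holds for some $t\le2r$ have measure at most
$CMt_i^\alpha\sigma(B_{t_i}(x_i))$. By Lemma~\ref{lem_entropy}, the other points have
measure at most $Ct_i^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_area}]
Take $\delta$ and $L$ from Lemma~\ref{lem_basic}(ii), and put $r=R/L$. For $x\in G$ we have
$\Phi(x,r)\le\Phi_0/4$. Letting $t\to0$ in \eqref{mono}, we see that \eqref{stop} holds
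for some $t\le2r$, if $\kappa$ is a small constant. Let $t$ be the largest such radius. Then
\[
 \mu(G\cap B_{5t}(x))\le CR^\alpha\sigma(B_t(x)).
\]
For $t\le r/40$ this follows from \eqref{stop2} and Lemma~\ref{lem_M}. For $t>r/40$ it
follows from \eqref{stop} and $\mu(B_{5t}(x))\le\mu(B_R(x))\le Ct^m$. Vitali's lemma
completes the proof.
\end{proof}

\section{The inequality}

From now on constants may also depend on $s$ and $p$.

\begin{theorem}\label{thm_main}
Let $n\ge2$, $\frac{n-1}{n}\le\alpha<1$, $0<s<1$ and $1\le p<\frac{n-1}{s}$. Assume
that $sp>\alpha$, or that $(s,p)=(\alpha,1)$. Then \eqref{MS} holds for every smooth
open set $E\subset\R^n$ and every compactly supported Lipschitz function $u$ on
$\partial E$. The same is true with the stronger Lorentz norm of $L^{p_s^*,p}$ on
the left side. In particular, $(\mathrm{MS}^{s,s}_p)$ holds whenever $s\ge\frac{n-1}n$.
\end{theorem}

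Until the last step of the proof, $E$ is bounded. The right side of \eqref{MS}
gives no information on $H$ where $u=0$. The following lemma lets us apply
Theorem~\ref{thm_area} nevertheless.

\begin{lemma}\label{lem_cut}
Let $A\subset\Sigma$ be a Borel set, and let $X$ be a Lipschitz field vanishing outside
$B_t(z)$, with $|X|+t|DX|\le1$. Then
\[
 \Big|\int_AH\,X\cdot\nu\dd\mu\Big|\le C\int_{A\cap B_{2t}(z)}
 \Big(t^{-\alpha}+\int_{\Sigma\setminus A}\frac{\dd\mu(y)}{|x-y|^{m+\alpha}}\Big)\dd\mu(x).
\]
\end{lemma}
\begin{proof}
The field $b_0(\xi)=\alpha^{-1}(|\xi|^{-\alpha}-t^{-\alpha})_+\,\xi/|\xi|^n$ has divergence
$-|\xi|^{-n-\alpha}\chi_{B_t}$ away from the origin. Let
$b_\eps=\min\{1,|\xi|/\eps\}^{n+1}b_0$. By the divergence theorem and the smoothness of $\Sigma$,
\[
 \Big|H(x)-2\lim_{\eps\to0}\int_\Sigma b_\eps(y-x)\cdot\nu_y\dd\mu(y)\Big|\le Ct^{-\alpha},
\]
and the limit is uniform in $x\in\Sigma$. With $b=b_\eps(y-x)$, set
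\[
 K(x,y)=(b\cdot\nu_y)\nu_x+(b\cdot\nu_x)\nu_y-(\nu_x\cdot\nu_y)b=-K(y,x).
\]
Since $b_\eps$ is a Lipschitz gradient field, $\int_\Sigma(b^i\nu^j_y-b^j\nu^i_y)\dd\mu(y)=0$ for
all $i,j$. So the last two terms of $K$ cancel upon integration in $y$. It
remains to bound, uniformly in $\eps$,
\[
 2\iint_{A\times\Sigma}K\cdot X(x)
 =\iint_{A\times\Sigma}K\cdot\big(X(x)-X(y)\big)
 +\iint_{A\times(\Sigma\setminus A)}K\cdot\big(X(x)+X(y)\big),
\]
where we used antisymmetry on $A\times A$. Only points $x\in B_{2t}(z)$ contribute. For
the last integral we use $|K|\le C|x-y|^{-m-\alpha}$. The integrand of the first
integral on the right has the form $J_x(y)\cdot\nu_y$, with
$|\dv J_x(y)|\le Ct^{-1}|x-y|^{1-n-\alpha}\chi_{B_t(x)}(y)$. By the divergence
theorem in $E$, its integral in $y$ is bounded by $Ct^{-\alpha}$.
\end{proof}

Put $\beta=sp$. For $v:\Sigma\to[0,1]$ define
\[
 D_v(x)=\int_\Sigma\frac{|v(x)-v(y)|^p}{|x-y|^{m+\beta}}\dd\mu(y),\qquad
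 \En(v;A)=\int_A\big(D_v+|H|^{\beta/\alpha}\chi_{\{v>0\}}\big)\dd\mu,
\]
and $\En(v)=\En(v;\Sigma)$. Chebyshev's inequality gives
\begin{equation}\label{cheb}
 \mu\big(\{y\in B_t(x):|v(y)-v(x)|\ge\omega\}\big)\le\omega^{-p}\,t^{m+\beta}D_v(x).
\end{equation}
Let $\delta_1=4^{-m}\delta$, where $\delta$ is as in Theorem~\ref{thm_area} and smaller than
the volume of the unit ball of $\R^m$. For $x\in\Sigma$ and $A\subset\Sigma$ set
\[
 \rho(x)=\inf\{t>0:\mu(B_t(x))<\delta_1t^m\},\qquad
 N(A)=\sup_{R>0}R^{-\beta}\mu(A\cap\{\rho<R\}).
\]
The function $\rho$ is Borel, finite and bounded away from zero, so $N(\Sigma)<\infty$. Moreover,
\[
 \mu(B_t(x))\ge\delta_1t^m\quad\text{for }t\le\rho(x),\qquad
 \mu(B_{\rho(x)}(x))\le\delta_1\rho(x)^m .
\]

\begin{lemma}\label{lem_level}
Under the assumptions of Theorem~\ref{thm_main}, for every $\eps>0$ and every Lipschitz
$v:\Sigma\to[0,1]$,
\[
 N(\{v=1\})\le C_\eps\En(v)+\eps N(\{v>0\}).
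\]
\end{lemma}
\begin{proof}
By summing a geometric series, it suffices to bound
$R^{-\beta}\mu(\{v=1,\ R\le\rho<2R\})$ by the right side, for each $R>0$.

\step{Step 1: The case $(s,p)=(\alpha,1)$.}
By the layer cake formula there is $\lambda\in(0,1)$ such that $\Omega=\{v>\lambda\}$
satisfies $\En(\chi_\Omega)\le\En(v)$. Write $D=D_{\chi_\Omega}$. The set
$\{D>\frac12\delta_1R^{-\alpha}\}$ has measure at most $CR^\alpha\En(v)$. So it suffices
to prove the same bound for any compact set
\[
 G\subset\Omega\cap\{R\le\rho<2R\}\cap\{D\le\tfrac12\delta_1R^{-\alpha}\}.
\]
By \eqref{cheb}, $\mu(\Omega\cap B_t(x))\ge\frac12\delta_1t^m$ for $x\in G$ and $t\le R$.
Hence $d^{-\alpha}\le CD$ on $(\Sigma\setminus\Omega)\cap\{d\le2R\}$. Take a Whitney partition
of unity $\varphi_i$ on $\R^n\setminus G$, subordinate to balls $B_{t_i}(z_i)$ with
$t_i=d(z_i)/10$ whose doubles have bounded overlap. Let $X$ be as in \eqref{control}.
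If $\varphi_iX\not\equiv0$, then $B_{2t_i}(z_i)\subset B_{2r}(x)$. Applying Lemma~\ref{lem_cut} to
each $\varphi_iX$ with $A=\Sigma\setminus\Omega$, we see that
$\sigma=(|H|\chi_\Omega+CD)\mu$ controls $G$ up to scale $R$. Since
$\mu(B_R(x))\le\delta R^m$ on $G$, Theorem~\ref{thm_area} gives $\mu(G)\le CR^\alpha\En(v)$.

\step{Step 2: A local alternative for $\beta>\alpha$.}
We claim that there is a constant $c_2>0$, and for every $\tau\in(0,1)$ a constant
$\kappa=\kappa_\tau>0$, such that if $v(x_0)=1$ and $r_0=\rho(x_0)$, then at least one of the following holds:
\begin{equation}\label{alt}
 D_v(x_0)\ge\kappa r_0^{-\beta},\quad
 \En(v;B_{r_0}(x_0))\ge\kappa r_0^{m-\beta},\quad
 \int_{B_{r_0}(x_0)\cap\{v>0,\,\rho<\tau r_0\}}\frac{\dd\mu}{\rho^{\alpha}}\ge c_2r_0^{m-\alpha}.
\end{equation}
Assume $x_0=0$, $r_0=1$, and that all three fail. Within $B_1$, the sets $\{v<\frac34\}$,
$\{D_v>\sqrt\kappa\}$ and $\{v>0,\rho<\tau\}$ have measure at most $4^p\kappa$, $\sqrt\kappa$ and $c_2$.
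Put $\delta_2=2^{-m-1}\delta_1$. If $\kappa$ and $c_2$ are small, there is a compact set
\[
 G\subset B_{1/2}\cap\{v\ge\tfrac34,\ D_v\le\sqrt\kappa,\ \rho\ge\tau\}
 \qquad\text{with}\quad\mu(G)\ge\delta_2 .
\]
Let $\gamma=(\beta-\alpha)/p\in(0,1)$, $t_j=2^{-j}\tau$ and $\lambda_j=\frac14(1+2^{-j\gamma})$. Let
$Z_j$ be the set of $z\in\Sigma$ for which $j$ is the first nonnegative integer such that
\begin{equation}\label{Zj}
 \mu(B_{t_j}(z)\cap\{v>\lambda_j\})<\delta_2t_j^m .
\end{equation}
By uniform continuity, $\{v=0\}\subset Z_0\cup\dots\cup Z_J$ for some $J$. For $x\in G$ and small
$\kappa$, \eqref{cheb} gives $\mu(B_{t_j/2}(x)\cap\{v>\frac12\})\ge\delta_2t_j^m$. Therefore
$d\ge t_j/2$ on $Z_j$. Define
\[
 w_j=\big(1-8\dist(\cdot,Z_j)/t_j\big)_+,\qquad
 \psi_j=\max_{i\le j}w_i-\max_{i<j}w_i,\qquad A_j=\{\dist(\cdot,Z_j)<t_j/2\},
\]
with $\psi_0=w_0$. Then $|\nabla\psi_j|\le16/t_j$, and $d\ge3t_j/8$ on $\supp\psi_j$. The
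sum $\sum_{j\le J}\psi_j$ takes values in $[0,1]$ and equals $1$ on $\{v=0\}$. Given $X$ as in
\eqref{control}, split $\psi_jX$ by a partition of unity into pieces supported in balls
of radius $t_j/20$. Lemma~\ref{lem_cut} with $A=\Sigma$ gives
$|\F(\psi_jX)|\le Ct_j^{-\alpha}\mu(A_j\cap B_{2r}(x))$. Hence $G$ is controlled at all scales by
\[
 \sigma=\Big(|H|\chi_{\{v>0\}}+C\sum_{j=0}^Jt_j^{-\alpha}\chi_{A_j}\Big)\mu .
\]

To estimate $\sigma$, let $y\in\Sigma\cap A_j$, and pick $z\in Z_j$ with $|y-z|<t_j/2$. Put
$\omega=\frac12(\lambda_{j-1}-\lambda_j)=c2^{-j\gamma}$, so that $\omega^pt_j^{-\beta}\ge ct_j^{-\alpha}$.
There are four cases.
\begin{itemize}
\item If $v(y)\le\lambda_j+\omega$ and $j=0$, then $v(y)<\frac34$ and $t_j=\tau$.
\item If $v(y)\le\lambda_j+\omega$ and $j\ge1$, then \eqref{Zj} fails at the index $j-1$, and
\eqref{cheb} gives $D_v(y)\ge ct_j^{-\alpha}$.
\item If $v(y)>\lambda_j+\omega$ and $\rho(y)\ge t_j/2$, then \eqref{Zj} implies
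$\mu(B_{t_j/2}(y)\cap\{v\le\lambda_j\})\ge\delta_2t_j^m$, and again $D_v(y)\ge ct_j^{-\alpha}$.
\item Otherwise $v(y)>0$ and $\rho(y)<t_j\le\tau$.
\end{itemize}
The sum over $j$ is bounded by a constant times its largest term, so on $\Sigma$
\[
 \sum_{j=0}^Jt_j^{-\alpha}\chi_{A_j}\le C\big(\tau^{-\alpha}\chi_{\{v<3/4\}}+D_v
 +\rho^{-\alpha}\chi_{\{v>0,\,\rho<\tau\}}\big).
\]
As $\mu(B_1)\le4^{-m}\delta$, Theorem~\ref{thm_area} applies at scale $\frac14$. With H\"older's
inequality for the curvature term, it gives
$\delta_2\le C\sigma(B_1)\le C(\kappa^{\alpha/\beta}+\tau^{-\alpha}\kappa+c_2)$. This is false if first
$c_2$ and then $\kappa$ are chosen small. The claim follows.

\step{Step 3: Conclusion for $\beta>\alpha$.}
Consider the points with $v=1$ and $R\le\rho<2R$. Those satisfying the first inequality
in \eqref{alt} have measure at most $C_\tau R^\beta\En(v)$. Among the others choose a maximal
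$R$-separated set $\{x_i\}$. The balls $B_{\rho(x_i)}(x_i)$ cover them, have bounded overlap,
and each has measure at most $CR^m$. Therefore
\[
 R^{-\beta}\mu(\{v=1,\ R\le\rho<2R\})\le C_\tau\En(v)
 +CR^{\alpha-\beta}\int_{\{v>0,\,\rho<2\tau R\}}\frac{\dd\mu}{\rho^\alpha}.
\]
Splitting the values of $\rho$ dyadically, the last term is at most
$C\tau^{\beta-\alpha}N(\{v>0\})$. It remains to take $\tau$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $I$ denote the quantity in parentheses in \eqref{MS}. For $k\in\mathbb Z$ put
\[
 \Omega_k=\{|u|>2^k\},\qquad V_k=\mu(\Omega_k),\qquad v_k=\min\{1,(2^{-k}|u|-1)_+\}.
\]

\step{Step 1: Points of low density.}
Since $\sum_k2^k|v_k(x)-v_k(y)|\le|u(x)-u(y)|$ and $\sum_k2^{kp}\chi_{\Omega_k}\le C|u|^p$, we have
$\sum_k2^{kp}\En(v_k)\le CI$. Lemma~\ref{lem_level} gives
$N(\Omega_{k+1})\le C\En(v_k)+2^{-p-1}N(\Omega_k)$. The series $\sum_k2^{kp}N(\Omega_k)$ converges,
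because $u$ is bounded and $N(\Sigma)<\infty$. Summing and absorbing, we get
\[
 \sum_k2^{kp}N(\Omega_k)\le CI .
\]

\step{Step 2: Bounded sets.}
For $V_k>0$ put $R=(2V_k/\delta_1)^{1/m}$. If $x\in\Omega_{k+1}$ and $\rho(x)\ge R$, then
$\mu(B_R(x)\setminus\Omega_k)\ge V_k$, and so $D_{v_k}(x)\ge cR^{-\beta}$. With $\theta=\beta/m$ it follows that
$V_{k+1}V_k^{-\theta}\le C(\En(v_k)+N(\Omega_{k+1}))$. By H\"older's inequality and Step~1, the
finite quantity $S=\sum_k2^{kp}V_k^{1-\theta}$ satisfies
\[
 2^{-p}S=\sum_{V_k>0}\big(2^{kp}V_{k+1}V_k^{-\theta}\big)^{1-\theta}
 \big(2^{kp}V_k^{1-\theta}\big)^\theta\le(CI)^{1-\theta}S^\theta .
\]
Thus $S\le CI$. Since $1-\theta=p/p_s^*$, $S$ is comparable to $\|u\|^p_{L^{p_s^*,p}}$, and
$\|u\|^p_{L^{p_s^*}}\le CS$.

\step{Step 3: Unbounded sets.}
For almost every large $R$, the sphere $\partial B_R$ is transversal to $\Sigma$. Rounding the edge
of $E\cap B_R$ gives a bounded smooth set $E_R$ that agrees with $E$ in $B_{R/2}$ and has
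$\mathcal H^m(\partial E_R\setminus\Sigma)\le CR^m$. Extend $u$ by zero to $\partial E_R$. On $\supp u$ the
curvature changes by $O(R^{-\alpha})$, and $[u]^p_{W^{s,p}}$ increases by at most
$CR^{-\beta}\|u\|_{L^p}^p$. Apply Step~2 to $E_R$ and let $R\to\infty$.
\end{proof}

\section{The counterexamples}

\begin{theorem}\label{thm_counter}
Let $n\ge2$, $\alpha,s\in(0,1)$ and $1\le p<\frac{n-1}{s}$. No constant makes \eqref{MS} true
for all bounded smooth open sets in any of the following cases:
\[
 {\rm(a)}\ \ \alpha<\frac{n-1}{n};\qquad{\rm(b)}\ \ sp<\alpha;\qquad
 {\rm(c)}\ \ sp=\alpha\ \text{ and }\ p>\frac32 .
\]
In cases {\rm(a)} and {\rm(b)} it fails for $u\equiv1$. In case {\rm(a)} the sets can be taken
radial, independent of $s$ and $p$, and with $0\le H_\alpha^E\le1$.
\end{theorem}

Each of the next two lemmas provides one construction.

\begin{lemma}\label{lem_radial}
For every $N\ge2$ there is a bounded smooth radial set $A_N$, with at most $N$
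components, such that $H_\alpha^{A_N}=j^{\alpha-1}$ on the outer sphere of the $j$-th component,
counted from outside, and $H_\alpha^{A_N}=0$ on all inner spheres. As $N\to\infty$,
\[
 \operatorname{diam}A_N\le N^{o(1)},\qquad P(A_N)\ge N^{1-o(1)} .
\]
\end{lemma}
\begin{proof}
We use the inequality $[w]_{W^{\alpha,1}(\R^n)}\le C\|w\|_{L^1}^{1-\alpha}|Dw|(\R^n)^\alpha$ for
$w\in BV(\R^n)$ \cite[Proposition~4.2]{BLP14}. It gives
\begin{equation}\label{interp}
 \Pa(A)\le C|A|^{1-\alpha}P(A)^\alpha,
\end{equation}
and the $L^1$ continuity of $\Pa$ under a perimeter bound. For radii
$b_1\ge a_1\ge\dots\ge b_N\ge a_N\ge0$ set
\[
 A=\bigcup_j\{a_j<|x|<b_j\},\qquad J=\Pa(A)-|B_1|\sum_jj^{\alpha-1}b_j^n .
\]
Apply \eqref{interp} to each group $2^i\le j<2^{i+1}$ of annuli. By subadditivity,
\begin{equation}\label{lorentz}
 \Pa(A)\le C\sum_i2^{i\alpha}b_{2^i}^{n-\alpha}\le C\sum_jj^{\alpha-1}b_j^{n-\alpha}.
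\end{equation}
So $J$ is a continuous function of the radii that tends to $-\infty$ as $b_1\to\infty$. Fix a
maximizer. Its positive radii are distinct: deleting two equal consecutive ones and
appending two zeros would preserve $A$ up to a null set and strictly decrease the
penalty. Thus $A$, with the origin added if necessary, is a smooth set $A_N$. The curvature is
constant on each sphere, and varying one radius at a time gives the stated values.

Let $S(t)=\sum_{b_j>t}j^{\alpha-1}b_j^n$. From $J\ge0$, \eqref{lorentz} and Young's inequality,
$S(0)\le CN^\alpha$. Compare the maximizer with its radii truncated at $t$, and apply
\eqref{lorentz} to $A\setminus B_t$:
\[
 |B_1|\sum_{b_j>t}j^{\alpha-1}(b_j^n-t^n)\le\Pa(A)-\Pa(A\cap B_t)\le\Pa(A\setminus B_t)
 \le Ct^{-\alpha}S(t).
\]
Hence $S(2t)\le Ct^{-\alpha}S(t)$, and $S(2^k)\le C^{k+1}2^{-\alpha k(k-1)/2}N^\alpha$. This is less
than $1$ for some $k\le C\sqrt{\log N}$, which forces $b_1\le2^k=N^{o(1)}$.

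Let $A^*$ correspond to $2N$ equally spaced radii in $[\frac12,1]$. It has volume at least $c$,
and within distance $C/N$ of each of its points the complement has volume at least
$cN^{-n}$. So $\Pa(A^*)\ge cN^\alpha$. For a small constant $\eps$, comparison with $\eps A^*$ gives
$\Pa(A)\ge(c\eps^{n-\alpha}-C\eps^n)N^\alpha\ge c'N^\alpha$. By \eqref{interp},
$P(A)\ge N^{1-o(1)}$.
\end{proof}

The second construction moves most of the curvature into thin strips. Below, $\mu_j$ and $H_j$
denote the surface measure and the $\alpha$-curvature of $E_j$.

\begin{lemma}\label{lem_osc}
Let $p\ge1$ and $\theta\in(0,1)$. Let $E$ be bounded and smooth, $\mathcal M=\int|H|\dd\mu$, and
$O\subset\R^n$ open. There are bounded smooth sets $E_j$, open sets $O_j\subset O$, and functions
$v_j\in C_c^\infty(\R^n;[0,1])$ equal to $1$ on $O_j$, such that $\mu_j\rightharpoonup\mu$,
$\int v_j\dd\mu_j\to0$, the sets $E_j$ and the ratios $r^{-m}\mu_j(B_r(x))$ are uniformly bounded, and
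\begin{gather*}
 \limsup_j\int|H_j|\dd\mu_j\le(1+C\theta^2)\mathcal M,\qquad
 \limsup_j\,[v_j]^p_{W^{\alpha/p,p}(\partial E_j)}\le C\mathcal M/\theta,\\
 \limsup_j\int_{\R^n\setminus O_j}|H_j|\dd\mu_j\le\int_{\R^n\setminus O}|H|\dd\mu+C\theta^2\mathcal M .
\end{gather*}
\end{lemma}
\begin{proof}
By a diagonal argument, we may allow errors that vanish with a parameter $\eps>0$.

\step{Step 1: Flattening.}
Cover $\Sigma\cap O\cap\{H\ne0\}$, up to measure $\eps$, by finitely many disjoint small balls
$B_{r_i}(x_i)\subset O$ centered on this set, and put $h_i=H(x_i)$. In each ball write $\Sigma$ as a
graph over its tangent plane at $x_i$. Multiply the graph function by a cutoff that
vanishes up to radius $(1-2\eps)r_i$ and equals $1$ beyond radius $(1-\eps)r_i$. As
$\max r_i\to0$ with $\eps$ fixed, this perturbation is bounded in $C^2$ and tends to zero
in $C^1$. The change in $H$ then tends to zero uniformly, because distances below $t$
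contribute $O(t^{1-\alpha})$ to $H$. After renaming $\eps$, we may thus assume that $\Sigma\cap O$ contains finitely many flat
discs $D_i$, with disjoint closures, and that there are $\chi_i\in C_c^\infty(D_i;[0,1])$ with
\begin{equation}\label{flat}
 \int_O\Big|H-\sum_ih_i\chi_i\Big|\dd\mu\le\eps,\qquad\sum_i|h_i|\mu(D_i)\le\mathcal M+\eps .
\end{equation}

\step{Step 2: The perturbation.}
Fix one disc and drop the index. Choose coordinates in which $D\subset\R^m$ and $E$ lies
locally below $D$. Integration in the vertical variable shows that the subgraph of a
function $w\in C_c^\infty(\R^m)$ has curvature
\[
 2\,p.v.\int_{\R^m}F\Big(\frac{w(x)-w(x+z)}{|z|}\Big)\frac{\dd z}{|z|^{m+\alpha}}
 =\mathcal Lw(x)+\mathcal Nw(x),\qquad F(t)=\int_0^t\frac{\dd r}{(1+r^2)^{(n+\alpha)/2}} .
\]
Here $\mathcal L=c(-\Delta)^{(1+\alpha)/2}$ corresponds to the linear part of $F$, and $\mathcal N$ to the
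odd function $F(t)-t$, whose derivative is bounded by $Ct^2$. For a suitable $c$, the function
$k(x_1)=c\sum_{l\ge1}l^{-1-\alpha}\cos(2\pi lx_1)$ solves
$\mathcal Lk=\sum_{l\in\mathbb Z}\delta_l(x_1)-1$. On $[-\frac12,\frac12]$ it is a multiple of
$|x_1|^\alpha$ plus a smooth function. Let $\ell\to0$, let $\vartheta_\ell$ be a mollifier supported in
$(-\ell,\ell)$, and set
\[
 L=\frac{\theta\ell^{1-\alpha}}{|h|},\qquad
 \psi=L^{1+\alpha}k(\cdot/L)*\vartheta_\ell,\qquad
 g=L\sum_{l\in\mathbb Z}\vartheta_\ell(\cdot-lL),\qquad w(x)=h\chi(x)\psi(x_1).
\]
Then $\mathcal L\psi=g-1$, $g\ge0$ and $g\rightharpoonup1$. Let
$\varrho=\ell+\dist(x_1,L\mathbb Z)$. For small $\ell$ the terms containing derivatives of $\chi$
are of lower order, and
\[
 |w|\le C|h|L^{1+\alpha},\qquad[w]_{C^\alpha}\le C|h|L,\qquad
 |\nabla w|+\varrho|D^2w|\le C|h|L\varrho^{\alpha-1}\le C\theta ,
\]
with $C$ independent of $\chi$. In particular $\nabla w\to0$ in $L^1$. Since $\psi\to0$ uniformly
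with bounded Lipschitz constant, $\mathcal L(\chi\psi)-\chi\mathcal L\psi\to0$ uniformly. To estimate
$\mathcal Nw$, pair $z$ with $-z$ when $|z|<\varrho/2$, and use the H\"older bound otherwise. This gives
\begin{equation}\label{cubic}
 |\mathcal Nw|\le C(|h|L)^3\varrho^{2\alpha-3},\qquad\text{hence}\qquad
 \int_D|\mathcal Nw|\dd x\le C\theta^2|h|\mu(D).
\end{equation}

\step{Step 3: The estimates.}
Let $E_j$ be obtained by replacing every disc by the graph of its function $w$, with a
common $\ell=\ell_j\to0$. The characteristic functions of $E_j$ and of the subgraph of $w$ agree
in a fixed neighborhood of $\supp\chi$, and $w\to0$ uniformly. Therefore
\[
 H_j(x,w(x))=H(x)-h\chi+h\chi g+\mathcal Nw+o(1)\quad\text{on each }D,
\]
and $H_j=H+o(1)$ off the discs, uniformly. The area element over the discs is at most
$1+C\theta^2$. Let $\Gamma_j$ be the part of the graphs lying over the sets $\supp(\chi g)$, and let $O_j$
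be its $\ell$-neighborhood. The two curvature bounds follow from \eqref{flat} and
\eqref{cubic}. Take $v_j$ equal to $1$ on $O_j$, supported within distance $2\ell$ of
$\Gamma_j$, and with $|\nabla v_j|\le C/\ell$. Then
\[
 \mu_j(\supp v_j)\le C\sum_i\mu(D_i)\,\ell/L_i\le C\ell^\alpha(\mathcal M+\eps)/\theta .
\]
Below a scale independent of $j$ and $\eps$, the surfaces $\partial E_j$ are Lipschitz graphs with
constant $C$. This bounds the density ratios, and gives
$[v_j]^p_{W^{\alpha/p,p}}\le(C\ell^{-\alpha}+O(1))\,\mu_j(\supp v_j)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_counter}]
Put $q=sp/\alpha$. For $u\equiv1$, inequality \eqref{MS} says that
\begin{equation}\label{geom}
 P(E)^{1-\alpha q/m}\le C\int_{\partial E}|H^E_\alpha|^q\dd\mu .
\end{equation}

\step{Step 1: Case {\rm(a)}.}
For the sets of Lemma~\ref{lem_radial}, the left side of \eqref{geom} is at least
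$N^{1-\alpha q/m-o(1)}$. The right side is at most
\[
 N^{o(1)}\sum_{j\le N}j^{-(1-\alpha)q}\le N^{\max\{0,\,1-(1-\alpha)q\}+o(1)} .
\]
We have $\alpha q<m$, and $\alpha<\frac{n-1}{n}$ is equivalent to $\alpha/m<1-\alpha$. So
\eqref{geom} fails as $N\to\infty$.

\step{Step 2: Case {\rm(b)}.}
Here $q<1$. Apply Lemma~\ref{lem_osc} with $E=B_1$ and $O=\R^n$. Since $\mu_j(O_j)\to0$,
H\"older's inequality on $O_j$ and on its complement gives
$\limsup_j\int|H_j|^q\dd\mu_j\le C\theta^{2q}$. But $P(E_j)\to P(B_1)$, and $\theta$ is arbitrary.

\step{Step 3: Case {\rm(c)}.}
Here $q=1$. In the setting of Lemma~\ref{lem_osc}, every $u\in C^\infty(\R^n)$ and every $N\ge1$ satisfy
\begin{equation}\label{add}
 \limsup_j\,[u-v_j/N]^p_{W^{s,p}(\partial E_j)}\le[u]^p_{W^{s,p}(\partial E)}+CN^{-p}\mathcal M/\theta .
\end{equation}
Indeed, pairs of points at distance at least $t$ contribute at most
$[u]^p_{W^{s,p}(\partial E)}$ in the limit, because $\mu_j\rightharpoonup\mu$ and
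$\int v_j\dd\mu_j\to0$. The other pairs contribute at most
$2^pN^{-p}[v_j]_{W^{s,p}}^p+O(t^{p-\alpha})$, uniformly in $j$, and we let $t\to0$.

Choose $\gamma$ with $\frac12<\gamma<p-1$, and put $\theta=N^{-\gamma}$. Start from $E=B_1$,
$O=\R^n$ and $u\equiv1$. Apply Lemma~\ref{lem_osc} $N$ times in succession, each time replacing
$(E,O,u)$ by $(E_j,O_j,u-v_j/N)$. At each stage take $j$ so large that the two curvature
bounds and \eqref{add} hold with error at most $N^{-2}$, and that $\int u\dd\mu$ and $P(E)$ change by at
most $N^{-2}$. Since $N\theta^2\le1$, we have $\mathcal M\le C$ at every stage. The open sets are
nested, so the final function satisfies $0\le u\le1$ and vanishes on the final set $O$. Hence
\[
 [u]^p_{W^{s,p}(\partial E)}+\int|H|\,u^p\dd\mu
 \le C\big(N^{1-p+\gamma}+N^{1-2\gamma}+N^{-1}\big)\longrightarrow0
\]
as $N\to\infty$. On the other hand, $\int u\dd\mu$ and $P(E)$ both tend to $P(B_1)$, so
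$\|u\|_{L^{p_s^*}}$ stays away from zero. Thus \eqref{MS} fails.
\end{proof}

\end{document}
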